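# New Physics in $\Gamma_{12}^s$: $(\bar s b)(\bar\tau\tau)$ Operators at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contribution of $(\bar sb)(\bar\tau\tau)$ operators to the element $\Gamma_{12}^s$ of the $B_s$ decay matrix has so far been known only at leading order in QCD. We compute the $\mathcal O(\alpha_s)$ corrections for all ten dimension-six operators and all their interference terms, in closed form and with the full dependence on the tau mass. The purely leptonic intermediate state, which dominates for a large number of colors, is included to all orders in $\alpha_s$ and $1/m_b$. Using current limits on rare $B$ decays and assigning a 100% uncertainty to the hadronic remainder, we find that a single operator changes $\Gamma_{12}^s$ by at most about 3%, compared with the 35% found by Bobeth and Haisch. A similar limit holds for any number of heavy scalar leptoquarks or $Z'$ bosons that couple to one tau chirality.

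## 1 Introduction

The width difference $\Delta\Gamma_s$ and the flavor-specific CP asymmetry $a_{fs}^s={\rm Im}(\Gamma_{12}^s/M_{12}^s)$ probe the final states that $B_s$ and $\bar B_s$ have in common. The standard model (SM) predicts [1]

$$(\Delta\Gamma_s)_{\rm SM}\simeq2|\Gamma_{12}^s|_{\rm SM}=(0.078\pm0.015)\,{\rm ps}^{-1}.\tag{1}$$

Final states with a tau pair are hard to detect, and have long been considered a possible source of new contributions [2].

Bobeth and Haisch [3] computed these contributions at leading order (LO) in $\alpha_s$ and $1/m_b$. They concluded that a single $(\bar sb)(\bar\tau\tau)$ operator can enhance $|\Gamma_{12}^s|$ by up to 35%. General LO formulas also appear in [4]. The later analysis [5] uses the LO expressions of [3], takes the interference of different operators to vanish, and obtains $(\Gamma_{12}^s)_{\rm NP}<0.022\,{\rm ps}^{-1}$ from $\Delta\Gamma_s$. The consequences for $a_{fs}^s$ are surveyed in [6].

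Next-to-leading order (NLO) corrections are needed to match such calculations to lattice matrix elements. They are known for the SM operators [7] and for the contribution of heavy neutral bosons to $M_{12}^s$ [8]. To our knowledge they have not been computed for the $(\bar sb)(\bar\tau\tau)$ basis.

We carry out this calculation here. Its main results are (10) to (14) and Table 1. As in sum-rule studies of bag parameters [9], we separate the vacuum intermediate state and expand only the rest. We also use the familiar representation of a lepton loop as a superposition of massive propagators, which reduces the two-loop problem to one-loop cuts.

We then derive the 3% limit. Most of its numerical gain over [3] is due to new experimental searches. Our calculation supplies the exact leading term, the interference terms and the QCD corrections, and it exposes the limited accuracy of the heavy-quark expansion in this channel.

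Section 2 fixes the notation and Section 3 collects the bounds from rare decays. Section 4 presents the results for $\Gamma_{12}^s$, Section 5 applies them to models, and Section 6 summarizes. The derivations are in the appendices.

## 2 Preliminaries

With $i=L,R$ the chirality of the strange quark, we write

$$\mathcal L=\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\sum_i\Big[(\bar s_ib)\,\bar\tau(c_i^S+c_i^P\gamma_5)\tau+(\bar s_i\gamma^\mu b)\,\bar\tau\gamma_\mu(c_i^V+c_i^A\gamma_5)\tau+c_i^T(\bar s_i\sigma^{\mu\nu}b)\,\bar\tau\sigma_{\mu\nu}\tau\Big]+{\rm h.c.}\tag{2}$$

The ten coefficients are complex, and $c_\pm=c_L\pm c_R$. As in [3], a *single operator* with coefficient $C$ has definite quark and lepton chiralities. It corresponds to $c_i^S=\pm c_i^P=C/2$, to $c_i^V=\pm c_i^A=C/2$, or to $c_i^T=C$, for one value of $i$.

Let $q$ be the momentum of the tau pair, $M=M_{B_s}$, $m_b$ the pole mass and $\bar m_{b,s}$ the $\overline{\rm MS}$ masses. We abbreviate

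$$x=\frac{m_\tau^2}{m_b^2},\quad y=\frac{q^2}{m_b^2},\quad\beta=\sqrt{1-\frac{4x}{y}},\quad\beta_0=\sqrt{1-\frac{4m_\tau^2}{M^2}},\quad\rho=\frac{\bar m_b^2}{m_b^2},\quad R=\frac{M^2}{(\bar m_b+\bar m_s)^2},$$

with $\beta=0$ below threshold. Further, $a_s=\alpha_s/(4\pi)$ and $L=\ln(\mu^2/m_b^2)$. The quark currents of definite spin are

$$J_S=\bar s_ib,\qquad J_V^\mu=\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)\bar s_i\gamma_\nu b,\qquad J_U^\mu=\frac1{m_b}\partial_\nu(\bar s_i\sigma^{\mu\nu}b).\tag{3}$$

For a product of currents with chiralities $i$ and $j$, we set $\eta=+1$ if $i=j$ and $\eta=-1$ otherwise.

The $\Delta B=2$ operators are $O_1=(\bar s_L\gamma^\mu b)(\bar s_L\gamma_\mu b)$, $O_2=(\bar s_Lb)(\bar s_Lb)$ and $O_4=(\bar s_Lb)(\bar s_Rb)$, together with the color-crossed partners $O_3$ and $O_5$ of the last two. Evanescent operators are defined as in [7] for $\eta=+1$ and as in [10] for $\eta=-1$. Matrix elements are given in units of $f_{B_s}^2M^2$. At $\mu=\bar m_b$, lattice QCD yields [11]

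$$\langle O_{1,\dots,5}\rangle=0.542(23),\ -0.545(25),\ 0.109(7),\ 0.913(38),\ 0.486(19).\tag{4}$$

The NLO terms involve two color-octet operators,

$$\mathsf S=(\bar s_iT^ab)(\bar s_jT^ab),\qquad\mathsf W=\mathsf S+(\bar s_i\gamma^\mu T^ab)(\bar s_j\gamma_\mu T^ab).$$

Fierz identities give

$$\mathsf S^+=\frac{O_3}2-\frac{O_2}6,\quad\mathsf W^+=\mathsf S^++\frac{O_1}3,\quad\mathsf S^-=\frac{O_5}2-\frac{O_4}6,\quad\mathsf W^-=\mathsf S^--O_4+\frac{O_5}3.\tag{5}$$

Our inputs are $m_b=4.8$ GeV, $\mu=\bar m_b=4.162$ GeV, $R=1.601$, $\alpha_s=0.225$, $M=5.367$ GeV, $m_\tau=1.777$ GeV, $f_{B_s}=230.3$ MeV, $|V_{ts}^*V_{tb}|=0.042$ and $\alpha=1/132$.

## 3 Direct Bounds on $(\bar sb)(\bar\tau\tau)$ Operators

The current 90% CL limits are [12–14]

$$\begin{aligned}\mathcal B(B_s\to\tau^+\tau^-)&<5.2\cdot10^{-3},&\mathcal B(B^+\to K^+\tau^+\tau^-)&<5.6\cdot10^{-4},\\ \mathcal B(B^0\to K^{*0}\tau^+\tau^-)&<2.5\cdot10^{-4},&\mathcal B(B_s\to\phi\tau^+\tau^-)&<4.1\cdot10^{-4}.\end{aligned}\tag{6}$$

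We neglect the operator dependence of the acceptances. We also neglect the SM amplitudes, which affect rates of this size by about 5%.

The leptonic width is $\Gamma_0(|F_P|^2+\beta_0^2|F_S|^2)$, where

$$\Gamma_0=\frac{G_F^2M^3f_{B_s}^2\beta_0}{16\pi}|V_{ts}^*V_{tb}|^2=0.0446\,{\rm ps}^{-1},\quad F_S=2\sqrt R\,c_-^S,\quad F_P=2\sqrt R\,c_-^P+\frac{4m_\tau}Mc_-^A.\tag{7}$$

This width cannot exceed the time-integrated branching ratio times the larger total width $\Gamma_L=0.70\,{\rm ps}^{-1}$. Hence $|F_P|^2+\beta_0^2|F_S|^2<0.082$.

For the vector operators, the quadratic terms in Table 1 of [15] become

$$\begin{aligned}10^2\,\mathcal B_K&=0.85|c_+^V|^2+1.71|c_+^A|^2,\\ 10^2\,\mathcal B_{K^*}&=0.28|c_+^V|^2+1.46|c_-^V|^2+0.03|c_+^A|^2+0.52|c_-^A|^2,\\ 10^2\,\mathcal B_\phi&=0.22|c_+^V|^2+1.73|c_-^V|^2+0.03|c_+^A|^2+0.58|c_-^A|^2.\end{aligned}\tag{8}$$

Since the form factors are real, these expressions hold for complex coefficients.

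By Appendix A, the rate for a single tensor operator follows from the vector rate through $|c^VJ_V|^2\to4|c^TJ_U|^2/y$. At leading power $J_U=J_V$ [16], and $y<1$ throughout the $K^*$ phase space. To this accuracy $\mathcal B_{K^*}\ge0.069|C|^2$.

The limits on single scalar, vector and tensor operators are therefore

$$|C_S|<0.18,\qquad|C_V|<0.21,\qquad|C_T|<0.06.\tag{9}$$

## 4 Effects of $(\bar sb)(\bar\tau\tau)$ Operators in $\Gamma_{12}^s$

The intermediate states consist of a tau pair and a hadronic state $X$, which may be the vacuum. Separating the vacuum gives (Appendix A)

$$(\Gamma_{12}^s)_{\rm NP}=\Gamma_0\,e^{2i\arg(V_{ts}^*V_{tb})}\,(\gamma_0+\gamma_X),\qquad\gamma_0=F_P^2-\beta_0^2F_S^2.\tag{10}$$

The term $\gamma_0$ is exact in QCD. It already shows that different operators interfere.

For the other states we define

$$H_{JJ'}^\eta[\varphi]=\frac1{f_{B_s}^2M^2}\sum_{X\ne0}\theta(q^0)\,\varphi(y)\Big[\langle B_s|J|X\rangle\langle X|J'|\bar B_s\rangle+(J\leftrightarrow J')\Big].\tag{11}$$

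Here $q=p_{B_s}-p_X$, the sum includes the phase-space integral, and Lorentz indices are contracted. Neglecting $m_s$ in the Ward identity, one has

$$\begin{aligned}\gamma_X=\frac{8m_b^2}{\beta_0M^2}\sum_{i,j}\Big\{&H_{SS}^\eta\big[y\beta\,(\beta^2c_i^Sc_j^S-\hat c_i^P\hat c_j^P)\big]-\tfrac23H_{VV}^\eta\big[\beta\big((y+2x)c_i^Vc_j^V+(y-4x)c_i^Ac_j^A\big)\big]\\&-8\sqrt x\,H_{VU}^\eta[\beta]\,c_i^Vc_j^T-\tfrac43H_{UU}^\eta\big[\beta\,(1+8x/y-\eta\beta^2)\big]c_i^Tc_j^T\Big\},\end{aligned}\tag{12}$$

with $\hat c_i^P=c_i^P+2\sqrt{\rho x}\,c_i^A/y$.

We evaluate (11) in the heavy-quark expansion, which assumes quark-hadron duality, as in [3,7]. At leading power and NLO we find (Appendices B and C)

$$\boxed{H_n^\eta[\varphi]=N_n^\eta\,\varphi(1)+a_s\left\langle E_n^\eta\,\varphi(1)+\int_0^1dy\,\frac{K_n^\eta(y)\varphi(y)-K_n^\eta(1)\varphi(1)}{1-y}\right\rangle.}\tag{13}$$

The kernels $K_n^\eta$ are listed in Table 1. The endpoint terms are

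$$\begin{aligned}E_{SS}^+&=2\mathsf S-(2+4L)\mathsf W,&E_{SS}^-&=6\mathsf S+\mathsf W,\\ E_{VV}^+&=2(1+L)(\mathsf W-3\mathsf S),&E_{VV}^-&=(11+6L)\mathsf S-(4+6L)\mathsf W,\end{aligned}\tag{14}$$

and $E_{VU}=E_{UU}=E_{VV}$. The $N_n^\eta$ are local matrix elements with the vacuum state removed:

$$\begin{aligned}N_{SS}^+&=\langle O_2\rangle+R/2,&N_{VV}^+&=\langle O_1\rangle-\tfrac12+\rho N_{SS}^+,\\ N_{SS}^-&=\langle O_4\rangle-R/2,&N_{VV}^-&=-2\langle O_5\rangle+\tfrac12+\rho N_{SS}^-,\\ N_{VU}&=(1-\tfrac43a_sL)N_{VV},&N_{UU}&=(1-\tfrac83a_sL)N_{VV}.\end{aligned}\tag{15}$$

| $n$ | $\eta$ | coefficient of $\mathsf S$ | coefficient of $\mathsf W$ |
|---|---|---|---|
| $SS$ | $+$ | $3+3y$ | $3-y$ |
| $SS$ | $-$ | $3+3y$ | $(-1-y+2y^2)/3$ |
| $VV$ | $+$ | $3/y+3+6y-6y^2$ | $3/y-1+2y-2y^2$ |
| $VV$ | $-$ | $3/y-7+8y-4y^2$ | $(-1/y+25-2y-4y^2)/3$ |
| $VU$ | $+$ | $9-3y$ | $1+5y-4y^2$ |
| $VU$ | $-$ | $-1-y+2y^2$ | $(19+7y-8y^2)/3$ |
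| $UU$ | $+$ | $9y-3y^2$ | $5y-3y^2$ |
| $UU$ | $-$ | $-10+11y-y^2$ | $(14+7y+7y^2-10y^3)/3$ |

*Table 1: The NLO kernels $K_n^\eta(y)$.*

The vacuum saturates the product of two color-singlet currents at large $N_c$. All terms omitted in (13) are therefore suppressed by $1/N_c$, in addition to $\alpha_s^2$ or $\Lambda_{\rm QCD}/m_b$. The kernels do not refer to the leptons, so they also apply to other color-singlet final states and to coefficients with a smooth dependence on $q^2$.

For tau leptons the integrals in (13) are elementary (Appendix E). Table 2 gives the numerical result in the form

$$\gamma_X=\sum_{i,j}\sum_{kl}h_{kl}^\eta\,c_i^kc_j^l.\tag{16}$$

The NLO terms reduce every entry in magnitude. The reduction is between 10% and 40%, except for $h_{AA}^-$, where two contributions partly cancel.

| $kl$ | $SS$ | $PP$ | $PA$ | $AA$ | $VV$ | $VT$ | $TT$ |
|---|---|---|---|---|---|---|---|
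| $h^+$, LO | 0.66 | −1.47 | −1.88 | −1.01 | −1.14 | −3.98 | −2.95 |
| $h^+$, NLO | 0.52 | −1.22 | −1.63 | −0.88 | −1.00 | −3.51 | −2.64 |
| $h^-$, LO | 0.29 | −0.64 | −0.83 | 0.41 | 1.89 | 6.60 | 7.57 |
| $h^-$, NLO | 0.24 | −0.55 | −0.74 | 0.12 | 1.21 | 4.64 | 5.52 |

*Table 2: Coefficients in (16). All others vanish. LO means $a_s=0$ in (13) and (15).*

The energy release $m_b-2m_\tau$ is small, so power corrections to $\gamma_X$ can be large. Unitarity allows one to gauge them. By the Cauchy–Schwarz inequality, $\Gamma_0|\gamma_X|$ cannot exceed the CP-averaged width of $B_s\to X\tau^+\tau^-$ with $X\ne0$. We estimate this width from the ground states, with the kaon mode standing in for $\eta$ and $\eta'$, and use $\Gamma_0\tau_{B_s}=0.068$. In units of the squared coefficient, the comparison is as follows.

- For a single vector operator, (8) gives $|\gamma_X|\lesssim0.19$, against 0.47 at NLO.
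- For a single scalar operator, the kaon rate of [3] gives $|\gamma_X|\lesssim0.1$, against 0.17.
- For $c_-^V$ alone, (8) gives $|\gamma_X|\lesssim0.26$, against 1.5 at LO and 1.1 at NLO.

The leading-power expansion thus appears to overestimate $|\gamma_X|$, and the NLO terms remove only part of the excess. We therefore let $\gamma_X$ vary between zero and twice its NLO value. This range is an error estimate rather than a rigorous interval, and it is much wider than the lattice errors.

Combining (9), (10) and Table 2 with $\Gamma_0/|\Gamma_{12}^s|_{\rm SM}=1.14$ gives Table 3.

| Operator | Formula of [3] | $\gamma_0$ | $\gamma_X$ | Central limit | Limit with error |
|---|---|---|---|---|---|
| scalar | 0.43 | 0.70 | −0.17 | 2.0% | 2.6% |
| vector | 0.43 | 0.44 | −0.47 | 0.2% | 2.5% |
| tensor | −4.1 | 0 | −2.6 | 1.1% | 2.2% |

*Table 3: Single operators. Columns two to four are coefficients of $C^2$. Column two is the LO counterpart of $\gamma_0+\gamma_X$, evaluated with our inputs. The last two columns bound $|(\Gamma_{12}^s)_{\rm NP}|/|\Gamma_{12}^s|_{\rm SM}$.*

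The small central limit for vector operators results from a cancellation that is not significant within the error. The largest entry is set by the exact term $\gamma_0$. For a single scalar operator this term obeys

$$\Gamma_0|\gamma_0|=\frac{2m_\tau^2}{M^2-2m_\tau^2}\,\Gamma(B_s\to\tau^+\tau^-),\tag{17}$$

which contains no hadronic parameter.

For any single operator with any phase, and with $\Delta M_s=17.77\,{\rm ps}^{-1}$, we arrive at

$$|(\Gamma_{12}^s)_{\rm NP}|<1.1\cdot10^{-3}\,{\rm ps}^{-1},\qquad|\delta\Delta\Gamma_s|<2.1\cdot10^{-3}\,{\rm ps}^{-1},\qquad|\delta a_{fs}^s|<1.2\cdot10^{-4}.\tag{18}$$

The shifts are taken at fixed $M_{12}^s$. The relative effect is at most 2.6%, or 3.3% if (1) is lowered by its error.

This conclusion does not hinge on (13). If we use the ground-state estimates instead, with the least favorable sign, we obtain 3.0% for scalar and 3.1% for vector operators. For tensor operators, the $K$ and $\phi$ limits in (6) give 1.7%.

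## 5 New-Physics Models

The $SU(2)$ singlet scalar leptoquark studied in [3] generates a single vector operator, and was found there to allow an effect of 31%. Table 3 lowers this to 2.5%. No use is made of $\Delta M_s$, so cancellations in $M_{12}^s$ cannot relax the limit.

More generally, consider any number of heavy $Z'$ bosons and scalar leptoquarks that couple to one tau chirality. At tree level they generate only vector operators with $c_i^V=\pm c_i^A$, with the same sign for both $i$. From (10) and Table 2,

$$\gamma_0=1.75\,(c_-^A)^2,\qquad\gamma_X=-0.28\,(c_+^A)^2-1.60\,(c_-^A)^2.\tag{19}$$

With a 100% error on each term of $\gamma_X$, one has $|\gamma_0+\gamma_X|\le1.75|c_-^A|^2+0.56|c_+^A|^2$. The constraints (6) and (8) read

$$|c_+^A|^2<0.022,\qquad0.31|c_+^A|^2+1.98|c_-^A|^2<0.025.$$

The maximum is reached when both are saturated, and it gives

$$|(\Gamma_{12}^s)_{\rm NP}|<0.033\,|\Gamma_{12}^s|_{\rm SM}.\tag{20}$$

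Some restriction on the couplings is necessary for a limit of this size. If only $c_-^A$ is non-zero, the $B_s\to\tau^+\tau^-$ limit can be saturated, and $\gamma_0$ alone amounts to about 9%. Equations (10) to (16) remain valid in that case.

## 6 Summary

We have extended the calculation of the $(\bar sb)(\bar\tau\tau)$ contribution to $\Gamma_{12}^s$ to NLO in QCD, for arbitrary complex coefficients of all ten operators. The leptonic intermediate state is treated exactly, and the hadronic states are described by eight elementary kernels.

A single operator can shift $\Gamma_{12}^s$ by about 3% at most, an order of magnitude less than allowed in [3]. The corresponding shift of $a_{fs}^s$ is at most about $10^{-4}$.

The main remaining theoretical uncertainty is due to power corrections to the hadronic term. These appear to be large, and we have estimated rather than computed them. They have little effect on the overall limit, which is governed by the exact relation (17).

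## A Lepton Spectral Functions

Write (2) as $G\sum_\alpha J_\alpha\ell_\alpha$ with $G=2\sqrt2G_FV_{ts}^*V_{tb}$. Inserting intermediate states gives

$$(\Gamma_{12}^s)_{\rm NP}=\frac{G^2}{2M}\sum_{X,\alpha,\alpha'}\langle B_s|J_\alpha|X\rangle\langle X|J_{\alpha'}|\bar B_s\rangle\int d^4z\,e^{iqz}\langle0|\ell_\alpha(z)\ell_{\alpha'}(0)|0\rangle.\tag{A1}$$

By the equations of motion, the longitudinal part of the quark vector current shifts $c^P$ to $\hat c^P$.

Two antisymmetric tensors of the same duality obey $T^{\mu\nu}t_{\mu\nu}=4(T^{\mu\nu}q_\nu)(t_{\mu\lambda}q^\lambda)/q^2$. The tensor operator therefore equals $(2m_b/q^2)\,J_U\cdot(w\pm w_5)$, with the upper sign for $i=L$. Here $w^\mu=\partial_\nu(\bar\tau\sigma^{\mu\nu}\tau)$ and $w_5^\mu=\partial_\nu(\bar\tau\sigma^{\mu\nu}\gamma_5\tau)$.

Let $j$ and $j_5$ be the transverse vector and axial lepton currents, and let $r=m_\tau^2/q^2$. We remove a factor $\beta q^2/(4\pi)$ from the lepton correlator, and for spin one also a factor $-g^{\mu\nu}+q^\mu q^\nu/q^2$. The spin sums then give

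$$\begin{gathered}\langle\bar\tau\tau\,\bar\tau\tau\rangle=\beta^2,\quad\langle\bar\tau\gamma_5\tau\,\bar\tau\gamma_5\tau\rangle=-1,\quad\langle jj\rangle=\tfrac23(1+2r),\quad\langle j_5j_5\rangle=\tfrac23\beta^2,\\ \langle jw\rangle=\langle wj\rangle=2m_\tau,\quad\langle ww\rangle=\tfrac13q^2(1+8r),\quad\langle w_5w_5\rangle=-\tfrac13q^2\beta^2.\end{gathered}\tag{A2}$$

All other pairs vanish by angular momentum, $P$ or $C$. The two minus signs belong to anti-Hermitian currents and become plus signs in decay rates.

Substituting (A2) into (A1) gives (12). For $X=0$ only spin zero contributes, and the bracket in (11) equals $-\eta Rf_{B_s}^2M^2/2$. This gives $\gamma_0$.

## B One-Gluon Exchange

Set $m_b=1$ and $d=4-2\epsilon$. The weight $\varphi$ is the absorptive part of

$$F(y)=\frac1\pi\int dy'\,\frac{\varphi(y')}{y'-y-i0},$$

up to irrelevant subtractions. We join the currents $\bar s\Gamma b$ and $\bar s\Gamma'b$ by $F$. The matching uses on-shell bottom quarks of momentum $p$ and massless strange quarks of zero momentum. We first treat $\Gamma\otimes\Gamma'=1\otimes1$ and $\gamma^\mu\otimes\gamma_\mu$.

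A gluon that stays on one quark line leaves $q=p$. Such diagrams equal $F(1)$ times the corresponding corrections to the local operator, and they cancel in the matching.

For a gluon of momentum $k=p-q$ exchanged between the lines, let $\kappa=k^2$ and $u=1-y$. The four diagrams have color structure $T^a\otimes T^a$ and sum to

$$I[F]=ig_s^2\int\frac{d^dk}{(2\pi)^d}\frac{F(y)}\kappa A^\alpha(\Gamma)\otimes A_\alpha(\Gamma'),\qquad A^\alpha(\Gamma)=\frac{\gamma^\alpha\not k\,\Gamma}\kappa-\frac{\Gamma(2p^\alpha-\not k\gamma^\alpha)}u.\tag{B1}$$

The second line follows from the first by $(p,k)\to(-p,-k)$. The resulting minus sign is included in (B1). The matching correction is ${\rm Abs}\,I[F]-\varphi(1)I[1]$, with the local operator renormalized.

Averaging over the direction of $k$ gives $k^\mu\to\omega p^\mu$ and $k^\mu k^\nu\to\xi g^{\mu\nu}+\zeta p^\mu p^\nu$, where

$$\omega=\frac{u+\kappa}2,\qquad\lambda=(u+\kappa)^2-4\kappa,\qquad\xi=-\frac\lambda{4(d-1)},\qquad\zeta=\kappa-d\,\xi.$$

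The factor $A\otimes A/\kappa$ becomes

$$\frac{4(1-\omega)X_0+\xi X_b+\zeta Y_b}{\kappa u^2}-\frac{4\omega X_0-\xi X_m-\zeta Y_m}{\kappa^2u}+\frac{\xi X_s+\zeta Y_s}{\kappa^3}.\tag{B2}$$

The Dirac structures are $X_0=\Gamma\otimes\Gamma'$ and

$$X_b=\Gamma\gamma^\nu\gamma^\alpha\otimes\Gamma'\gamma_\nu\gamma_\alpha,\quad X_m=\Gamma\gamma^\nu\gamma^\alpha\otimes\gamma_\alpha\gamma_\nu\Gamma'+{\rm mirror},\quad X_s=\gamma^\alpha\gamma^\nu\Gamma\otimes\gamma_\alpha\gamma_\nu\Gamma'.$$

The $Y$ follow from the $X$ by replacing $\gamma^\nu$ and $\gamma_\nu$ with $\not p$.

**Cut.** Higher powers of the gluon propagator are derivatives with respect to a gluon mass. The $d$-dimensional two-particle phase space then gives

$${\rm Abs}\,I[F]=a_s(1+2\epsilon+\epsilon L)\int_0^1dy\,\varphi(y)\,[\![{\rm(B2)}]\!],\qquad\Big[\!\!\Big[\frac f{\kappa^n}\Big]\!\!\Big]=\frac{\partial_\kappa^{n-1}(f\lambda^{1/2-\epsilon})}{(n-1)!}\bigg|_{\kappa=0}.\tag{B3}$$

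For $\epsilon<0$ the cut is integrable at $y=1$, so there is no separate endpoint contribution. In four dimensions,

$$[\![1/\kappa]\!]=u,\quad[\![1/\kappa^2]\!]=-\frac{1+y}u,\quad[\![\omega/\kappa^2]\!]=-y,\quad[\![\xi/\kappa^2]\!]=\frac{u(1+y)}4,\quad[\![\xi/\kappa^3]\!]=-\frac{1+y^2}{4u}.\tag{B4}$$

Write $[\![{\rm(B2)}]\!]=u^{-1-2\epsilon}K_\epsilon(y)$. At $\epsilon=0$ one obtains

$$K=2(1+3y)X_0-\frac{u^2}{12}(X_b-4Y_b)+\frac u4\big[(1+y)X_m-4yY_m\big]-\frac{1+y^2}4X_s-yuY_s.\tag{B5}$$

At the endpoint, $K_\epsilon(1)=4X_0+(1-2\epsilon)(4X_0-X_s/2-\epsilon Y_s)$. Expanding $u^{-1-2\epsilon}=-\delta(u)/(2\epsilon)+[1/u]_++\dots$ gives the integral in (13), plus $a_s\varphi(1)$ times

$$-\Big(\frac1\epsilon+L\Big)\Big(4X_0-\frac{X_s}4\Big)-4X_0+\frac{Y_s}2.\tag{B6}$$

**Local operator.** In $I[1]$ the last term of (B2) is scaleless. With $D=k^2-2p\cdot k$ and the measure $d^dk/[i\pi^{d/2}\Gamma(1+\epsilon)]$, one Feynman parameter gives

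$$\frac{\{1,\,k^\mu,\,k^\mu k^\nu\}}{\kappa D^2}\to\Big\{\frac1{2\epsilon},\,-p^\mu,\,\frac{1+\epsilon}{4\epsilon}g^{\mu\nu}-\frac{p^\mu p^\nu}2\Big\},$$

$$\frac{\{k^\mu,\,k^\mu k^\nu\}}{\kappa^2D}\to\Big\{\frac{1+2\epsilon}{2\epsilon}p^\mu,\,\frac{1+3\epsilon}{4\epsilon}g^{\mu\nu}-\frac{p^\mu p^\nu}2\Big\}.$$

It follows that

$$-\frac{I[1]}{a_s}=\Big(\frac1\epsilon+L\Big)\Big(4X_0+\frac{X_b-X_m}4\Big)+8X_0+\frac{X_b-3X_m}4+\frac{Y_m-Y_b}2.\tag{B7}$$

The infrared poles cancel in the sum of (B6) and (B7), before any Dirac reduction. The remaining pole is ultraviolet, with residue $Z=(X_b-X_m+X_s)/4$. The evanescent operators specify the reduction $Z\to Z_0+\epsilon Z_1$. After renormalization the endpoint term is

$$E=LZ_0+Z_1+4X_0+\frac{X_b-3X_m}4+\frac{Y_s-Y_b+Y_m}2.\tag{B8}$$

**Dirac algebra.** In the rest frame, $\not p=\pm1$ on the two bottom spinors. On a chiral strange spinor, $\gamma^0\gamma^k$ acts as $\pm\sigma^k$. In spin space, therefore, $\mathsf S=1$ and $\mathsf W=\eta\,\sigma^k\otimes\sigma^k$, and

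$$\mathsf W^2=3-2\eta\mathsf W,\qquad\gamma^\alpha\gamma^\nu\otimes\gamma_\alpha\gamma_\nu=4-2(1+\eta)\mathsf W,\qquad\gamma^\alpha\!\not p\otimes\gamma_\alpha\!\not p=1-\mathsf W.$$

The schemes of [7,10] prescribe the following reductions:

- $\gamma^\alpha\gamma^\nu\otimes\gamma_\alpha\gamma_\nu$ becomes $4\mathsf S-4(1-\epsilon)\mathsf W$ for $\eta=+1$, and $(4+4\epsilon)\mathsf S$ for $\eta=-1$.
- The analogous product of three matrices becomes $\gamma^\mu\otimes\gamma_\mu$ times $16-4\epsilon$ for $\eta=+1$, and times $4+4\epsilon$ for $\eta=-1$.

These rules give

| | $1\otimes1$ | $\gamma^\mu\otimes\gamma_\mu$ |
|---|---|---|
| $X_0$ | $\mathsf S$ | $\mathsf W-\mathsf S$ |
| $X_b=X_s$ | $4\mathsf S-2(1+\eta)\mathsf W$ | $(10+6\eta)X_0$ |
| $X_m$ | $8\mathsf S+4(1+\eta)\mathsf W$ | $(20-12\eta)X_0$ |
| $Y_b=Y_s$ | $\mathsf S-\mathsf W$ | $-4\mathsf S+2(1+\eta)\mathsf W$ |
| $Y_m$ | $2\mathsf S+2\mathsf W$ | $-8\mathsf S+4(1-\eta)\mathsf W$ |
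| $Z$, $\eta=+1$ | $-4\mathsf W+\epsilon(2\mathsf S+4\mathsf W)$ | $(6+2\epsilon)X_0$ |
| $Z$, $\eta=-1$ | $6\epsilon\,\mathsf S$ | $(-6+10\epsilon)X_0$ |

Inserting the first column into (B5) and (B8) gives $K_{SS}$ and $E_{SS}$. The second column gives

$$\begin{aligned}K_{\gamma\gamma}^+&=2yu(3\mathsf S+\mathsf W),&E_{\gamma\gamma}^+&=(4+6L)(\mathsf W-\mathsf S)-4\mathsf S,\\ K_{\gamma\gamma}^-&=(-10+8y-4y^2)\mathsf S+\tfrac13(26-4y-4y^2)\mathsf W,&E_{\gamma\gamma}^-&=-(5+6L)(\mathsf W-\mathsf S).\end{aligned}\tag{B9}$$

The Ward identity implies $H_{VV}[\varphi]=H_{\gamma\gamma}[\varphi]+\rho H_{SS}[\varphi/y]$. To this order, $K_{VV}=K_{\gamma\gamma}+K_{SS}/y$ and $E_{VV}=E_{\gamma\gamma}+E_{SS}$.

Finally, the vacuum contributes $-\eta R/2$ and $\eta/2$ to the two local matrix elements. Removing it gives the first two lines of (15).

## C Tensor Currents

Let $\Delta=J_U-J_V$. Its vertex is $\not e\,(\not q-1)$, where $e\cdot q=0$ and $\sum e^\mu e^\nu=g^{\mu\nu}-q^\mu q^\nu/y$. Its tree-level matrix element vanishes.

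The one-loop heavy-to-light matching coefficients of the tensor and transverse vector currents have the ratio $1-\tfrac43a_sL$ [17]. This accounts for the gluons that stay on one line, and gives the last line of (15).

For gluon emission, $(\not q-1)(\not q+1)=-u$ cancels the bottom propagator. The amplitude is

$$B^\alpha=2\big[e^\alpha-(e\cdot k)\gamma^\alpha\!\not k/\kappa\big].$$

It is even in $k$, so it enters (B1) as $-B$ on the second line. We use

$$\sum(e\cdot k)^2=-\frac\lambda{4y},\qquad A^\alpha(\not q)=A^\alpha(1),\qquad A^\alpha(\not k)=\frac{2(\omega\gamma^\alpha-p^\alpha\!\not k)}u.$$

The angular averages are then

$$-\frac{A\otimes B}\kappa=\Big[\frac{6\omega}{u\kappa}+\frac{\lambda/y+6\omega}{\kappa^2}\Big]\mathsf S-\frac1{u\kappa^2}\Big[4(\xi+\omega^2)+\frac{(u-\kappa)^2}y\Big(\frac{2(1-\eta)\xi}\kappa-1\Big)\Big]\mathsf W,$$

$$-\frac{B\otimes B}\kappa=-\Big[\frac{12}\kappa+\frac{2\lambda}{y\kappa^2}\Big]\mathsf S+\frac\lambda{y\kappa^3}\big[2(1-\eta)\xi\,\mathsf W+\kappa(\mathsf S-\mathsf W)\big].$$

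With (B4) and $[\![\lambda\xi/\kappa^3]\!]=-\tfrac56u(1+y+y^2)$, their cuts give

$$\begin{aligned}K_{V\Delta}&=-\frac uy\Big\{3(1-y+2y^2)\mathsf S+\Big[3+y-2y^2-\frac{1-\eta}3(5-y-y^2)\Big]\mathsf W\Big\},\\ K_{\Delta\Delta}&=\frac{u^2}y\Big\{3(1-3y)\mathsf S+\Big[3(1+y)-\frac{5(1-\eta)}3(1+y+y^2)\Big]\mathsf W\Big\}.\end{aligned}\tag{C1}$$

Both kernels vanish at $y=1$. The cuts are thus infrared finite, four-dimensional algebra suffices, and the endpoint terms are unchanged. The rest of Table 1 follows from

$$K_{VU}=K_{VV}+K_{V\Delta},\qquad K_{UU}=K_{VV}+2K_{V\Delta}+K_{\Delta\Delta}.$$

## D Cross-Checks

The SM coefficients $F_{11}$ and $F_{S,11}$ of [7] describe a color-singlet $V-A$ quark loop. They must follow from our kernels once the QCD corrections inside that loop are added. We set $\mu=m_b$ and expand to first order in $z=m_c^2/m_b^2$. With $O_3=-O_2-O_1/2$ at leading power, the coefficient of $a_s$ has three parts:

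- The combination $H_{\gamma\gamma}^+[\beta(y-z)]+H_{SS}^+[\beta(1+2z/y)]$ gives $(\tfrac{37}{18}-2z)O_1+(\tfrac{20}9+24z)O_2$.
- The expansion of $\rho$ gives $-\tfrac{32}3O_2$.
- The known corrections to the quark spectral functions [18] give $(4+12z-24z\ln z)O_1+(4+48z)O_2$.

Multiplying the sum by $N_c=3$, we obtain

$$F_{11}^{(1)}=\frac{109}6+30z-72z\ln z,\qquad F_{S,11}^{(1)}=-\frac{40}3+216z.\tag{D1}$$

These agree with the expansions of Eqs. (21) and (22) of [7].

For $\eta=+1$, self-duality gives $J_U\cdot J_U=(y/4)\,\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}$, so (B5) can be applied directly. For $\tfrac14\sigma\otimes\sigma$ one has

$$X_0=\mathsf W,\qquad X_{b,s}=4Y_{b,s}=12(\mathsf W-\mathsf S),\qquad X_m=4Y_m=24(\mathsf S+\mathsf W).$$

The result is $(9-3y)\mathsf S+(5-3y)\mathsf W=K_{UU}^+/y$, in agreement with Appendix C.

In addition, the $1/y$ poles of the transverse projector cancel in $K_{VU}$ and $K_{UU}$ for both signs of $\eta$, as they must.

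## E Kinematic Functions

For $K=\sum_lk_ly^l$ and $\varphi=y^j\beta$, the integral in (13) equals $\sum_lk_lP_{l+j}$, where

$$P_n=\int_0^1dy\,\frac{y^n\beta-\beta_1}{1-y},\qquad\beta_1=\sqrt{1-4x}.$$

Let $\ell=\ln[(1+\beta_1)/(1-\beta_1)]$ and $I_n=\int_{4x}^1dy\,y^n\beta$. Changing the integration variable to $\beta$ gives $P_0$ and $I_{-1}$, and differentiating $y^{n+1}\beta^3$ gives the recursion for $I_n$:

$$\begin{gathered}P_0=\beta_1\ln\frac{\beta_1^2}x-\ell,\qquad P_{n+1}=P_n-I_n,\\ I_{-1}=\ell-2\beta_1,\qquad I_n=\frac{\beta_1^3+(4n-2)xI_{n-1}}{n+1}\quad(n\ge0).\end{gathered}\tag{E1}$$

For our inputs, $\beta_1=0.672$ and $P_{-1},\dots,P_3=-0.542,\,-0.828,\,-1.053,\,-1.236,\,-1.387$.
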